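# On the Optimal Ultraviolet Range of Nelson-Type Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider finitely many particles with dispersion of order $|p|^\gamma$, linearly coupled to bosons with dispersion of order $|k|^\beta$, where $0<\beta\le\gamma$. Let $\mathcal D$ be the degree of divergence of the self-energy. For all $\mathcal D<\beta$ we construct the Hamiltonian through abstract interior-boundary conditions and show that it is the norm resolvent limit of the renormalised cutoff operators. This range is optimal. For one particle we also treat the endpoint $\mathcal D=\beta<\gamma$, where a semibounded renormalisation exists at weak coupling and fails at strong coupling. The Nelson model in four space dimensions is an example.

## 1 Introduction

In [Sch19], J. Schmidt used abstract interior-boundary conditions (IBC's) to describe, without a cutoff, Hamiltonians for $M$ particles (nucleons) coupled to a scalar boson field. In this note we determine how singular the coupling may be.

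The Hilbert space is $\mathscr H=L^2(\mathbb R^{dM})\otimes\Gamma(L^2(\mathbb R^d))=\bigoplus_n\mathscr H^{(n)}$, and the formal Hamiltonian is
$$L+a(V)+a^*(V),\qquad L=\sum_{i=1}^M\Theta(p_i)+\Omega,\qquad \Omega=\mathrm d\Gamma(\omega).\tag{1.1}$$
Here $a^*(V)=\int V_ka_k^*\,dk$, with $V_k=\sum_iV_k^i$ and $(V^i_k\psi)(P)=v^i_{p_i}(k)\psi(P+e_ik)$. The map $e_i$ includes $\mathbb R^d$ as the $i$-th component of $\mathbb R^{dM}$. We write $H_\Lambda$ for (1.1) with the form factors multiplied by $\chi_\Lambda$, the characteristic function of $\{|k|\le\Lambda\}$. Suppose that $\Theta$, $\omega$ and $v$ behave like $|p|^\gamma$, $|k|^\beta$ and $|k|^{-\alpha}$. The second-order self-energy then grows like $\Lambda^{\mathcal D}$, where
$$\mathcal D:=d-2\alpha-\gamma .$$
The models of Nelson [Nel64] and Eckmann [Eck70] have $\mathcal D=0$, a logarithmic divergence. For $\mathcal D>0$ the closest results are the following.

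- The IBC method was proposed in [TT15] and applied to Nelson-type models in [LS19]. The main theorem of [Sch19] allows general $\beta\le\gamma$ and momentum-dependent form factors. It requires
$$\mathcal D<\frac{\gamma\beta^2}{\beta^2+2\gamma^2},\tag{1.2}$$
together with an integral condition on $\Theta$.
- Building on [La19, La20], Lampart [La23] reached all $\mathcal D<\gamma$ in the case $\beta=\gamma\in\{1,2\}$. He treats one nucleon with rotation-invariant data and proves strong resolvent convergence. He anticipates a further restriction for $\beta<\gamma$, but does not determine it [La23, Rem. 1.3].
- Alvarez and Møller [AM23] obtain norm resolvent convergence, with counter terms of arbitrary order, for a Yukawa-type toy model with a spatial cutoff. They expect norm convergence for Lampart's polaron as well.

We will show that the correct condition is $\mathcal D<\beta$. For $\beta=\gamma$ this extends Lampart's range to any number of nucleons and to momentum-dependent form factors, with convergence in norm. For $\gamma=2$ and $\beta=1$ it raises the bound $2/9$ of (1.2) to $1$. The models with $\beta<\mathcal D<\gamma$ are subcritical by power counting, but they collapse. A nucleon localised on the scale $\Lambda^{-1}$ pays the kinetic energy $\Lambda^\gamma$ and gains the field energy $\Lambda^{\mathcal D+\gamma-\beta}$.

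Let us outline the construction. For an operator $T$ that preserves the boson number, set $G=-(L+\lambda+T)^{-1}a^*(V)$. Lampart observed that the equation
$$T=E+a(V)G\tag{1.3}$$
implies $L+a(V)+a^*(V)+E+\lambda=(1-G)^*(L+\lambda+T)(1-G)$, and he solved it up to a finite order. We solve it exactly. Both terms on the right of (1.3) diverge, but the counter term $E$ drops out when one differentiates in $\lambda$ or commutes with $a_k$. The two resulting identities determine $T$ from one operator on $\mathscr H^{(0)}$. They contain no divergent integrals, and they can be estimated uniformly in the number of bosons without any normal ordering.

## 2 Assumptions and Theorems

Let $0<\beta\le\gamma$ and $\alpha\in[0,d/2)$ be such that $\mathcal D\ge0$. We write $\langle k\rangle=(1+k^2)^{1/2}$.

**Condition 2.1.** The functions $\Theta$, $\omega$, $v^i$ are measurable, and:

a) $\Theta(p)\ge|p|^\gamma$, $\omega>0$, and $\omega(k)\ge|k|^\beta$ for $|k|\ge1$;

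b) $|v^i_p(k)|\le u(k)\le c|k|^{-\alpha}$ for a function $u$ with $\int_{|k|\le1}u^2/\omega<\infty$.

This is weaker than Condition 2.1 a) of [Sch19] and admits massless bosons. The next condition is needed only if the counter terms are to be numbers.

**Condition 2.2.** The $v^i$ do not depend on $p$, the functions $\Theta,\omega,v^i$ are even, and
$$|\Theta(p+\xi)+\Theta(p-\xi)-2\Theta(p)|\le C(1+|\xi|^\gamma)\qquad\text{for all }p,\xi .$$

Together, the two conditions force $\gamma\le2$ and $\Theta(p)\le C\langle p\rangle^\gamma$.

**Theorem 2.3.** *Assume Condition 2.1 and $\mathcal D<\beta$. For every sufficiently large $\lambda$ there is a symmetric operator $T$ on $D(L)$ that preserves the boson number, satisfies $\|T(L+\lambda)^{-1}\|\le\frac12$, and has the following properties.*

*a) The operator $G:=-\big(a(V)(L+\lambda+T)^{-1}\big)^*$ has norm at most $\frac12$, and*
$$H:=(1-G)^*(L+\lambda+T)(1-G)-\lambda$$
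*is self-adjoint and bounded from below on $D(H)=\{\psi\in\mathscr H\mid(1-G)\psi\in D(L)\}$.*

*b) There are $\delta>0$ and counter terms $E_\Lambda(P)=\sum_iE^i_\Lambda(p_i)$ such that, for $\Lambda\ge2$, we have $0\le E^i_\Lambda\le C\Lambda^{\mathcal D}\log\Lambda$, $H_\Lambda+E_\Lambda\ge-\lambda$, and*
$$\big\|(H_\Lambda+E_\Lambda+\lambda)^{-1}-(H+\lambda)^{-1}\big\|\le C\Lambda^{-\delta}.$$

*c) If Condition 2.2 holds, $T$ can be chosen such that the $E_\Lambda$ are constants.*

The operator $T$ is the sum of a convergent series. Its terms are given by the recursion (3.11), in which no cutoff is needed. In the dual of $D(L)$ the Hamiltonian acts as
$$H\psi=L\psi+a^*(V)\psi+a(V)(1-G)\psi+T\psi,$$
so $T$ takes the place of $a(V)G$, as in [Sch19]. With constant counter terms, a strong resolvent limit is unique up to an additive constant, as one sees by comparing the unitary groups. In case c), therefore, $H$ agrees up to a constant with every earlier renormalisation of this kind.

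At the endpoint the size of the coupling matters.

**Theorem 2.4.** *Let $M=1$ and $\mathcal D=\beta<\gamma$. Assume Condition 2.1 and $\omega(k)\ge\langle k\rangle^\beta$. If $c$ is small enough, then a), b) and c) of Theorem 2.3 hold with $\lambda=1$, with the norm estimate in b) replaced by strong convergence of the resolvents.*

For the converse we consider the models
$$M=1,\quad\Theta(p)=(p^2+m_0^2)^{\gamma/2},\quad\omega(k)=\langle k\rangle^\beta,\quad v(k)=g\langle k\rangle^{-\alpha},\qquad m_0\ge0,\ g>0.\tag{2.1}$$

**Theorem 2.5.** *In the model (2.1), let $\Lambda_n\to\infty$. Let $E_n$ be bounded real functions of $p$ such that $H_{\Lambda_n}+E_n$ is bounded from below uniformly in $n$. Suppose that one of the following holds.*

*a) Either $\mathcal D>\beta$, or $\mathcal D=\beta<\gamma$ and $g$ is large enough. In addition, $\sup E_n-\inf E_n=o(\Lambda_n^{\mathcal D+\gamma-\beta})$.*

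*b) $\mathcal D=\beta=\gamma\le2$, and the $E_n$ are constants.*

*Then $H_{\Lambda_n}+E_n$ does not converge to a self-adjoint operator in strong resolvent sense.*

For $\beta<\gamma$, part a) covers all counter terms of the size allowed in Theorem 2.3. We call a model *renormalisable* if, for suitable constants $E_\Lambda$, the operators $H_\Lambda+E_\Lambda$ are uniformly bounded from below and converge in strong resolvent sense.

**Corollary 2.6.** *Let $\gamma\le2$. The model (2.1) is renormalisable*

- *for every $g$, if $\mathcal D<\beta$;*
- *for small $g$ but not for large $g$, if $\mathcal D=\beta<\gamma$;*
- *for no $g$, if $\mathcal D=\beta=\gamma$ or $\mathcal D>\beta$.*

The Nelson model in $d=4$, with $\gamma=2$, $\beta=1$ and $\alpha=\frac12$, belongs to the second case. Gross' relativistic model in $d=3$ [Gro73] belongs to the third, which is consistent with the flattening of its mass shell found in [DP14]. We do not determine the critical coupling in the second case, and we do not treat the endpoint for $M\ge2$.

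Theorems 2.3, 2.4 and 2.5 are proved in Sections 3, 4 and 5, respectively.

## 3 Construction of the Hamiltonian

We assume Condition 2.1 and $\mathcal D<\beta$. After lowering $\beta$ slightly we may suppose that $b:=\beta/\gamma<1$. Fix $\kappa,\delta>0$ and $\eta:=\delta/\beta$ such that
$$\kappa+2\eta<(\beta-\mathcal D)/\gamma,\qquad2\eta\le1-b .$$
We write $K=K_\lambda=L+\lambda$ and $\Omega_\lambda=\Omega+\lambda$, and $\Pi_0$ for the projection onto $\mathscr H^{(0)}$. The parameter $\lambda$ ranges over $[\lambda_0,\infty)$, where $\lambda_0\ge1$ will be large. Constants $C$ do not depend on $\lambda_0$, $\lambda$, the cutoff or the boson number.

### 3.1 The domain of the Hamiltonian

The following lemma, proved in the Appendix, contains all the integrals needed in this section. Set $K_*(q,k)=|q-k|^\gamma+|k|^\beta\mathbf 1_{|k|\ge1}+\lambda$.

**Lemma 3.1.** *Uniformly in $q\in\mathbb R^d$,*
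$$\int u^2\langle k\rangle^{2\delta}\Big(\frac1{\omega K_*}+\frac1{K_*^{1+b}}\Big)dk\le C\lambda^{-\kappa},\qquad\int\frac{u^2\,dk}{(|q-k|^\gamma+\lambda)^2}\le C\lambda^{\mathcal D/\gamma-1}.$$

It is convenient to allow complex cutoff functions. Let $\mathcal C$ be the closure of the bounded, even, compactly supported functions in the norm $\|\chi\|=\sup_k\langle k\rangle^{-\delta}|\chi(k)|$. Then $1\in\mathcal C$ and $\|1-\chi_\Lambda\|\le\Lambda^{-\delta}$. For $\|\chi\|<4$ we set
$$A^+=\int\chi(k)V_ka_k^*\,dk,\qquad A^-=\int\chi(k)V_k^*a_k\,dk .$$

For a family $T=(T(\lambda))_{\lambda\ge\lambda_0}$ of operators on $D(L)$, let
$$\|T\|'_\mu=\sup_{\lambda\ge\mu}\|T(\lambda)K_\lambda^{-1}\|,\qquad\|T\|_\mu=\max\big(\|T\|'_\mu,\|T^*\|'_\mu\big).$$
We drop the index when $\mu=\lambda_0$. Let $\mathcal B'$ be the Banach space of families with $\|T\|'<\infty$. Let $\mathcal B$ be the Banach space of families with $\|T\|<\infty$ that commute with the boson number and the total momentum, and for which $TK^{-1}$ and $T^*K^{-1}$ are norm continuous in $\lambda$. By interpolation, $K^{-1}T$ has norm at most $\|T\|$ on $D(K^s)$ for $0\le s\le1$.

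For $T\in\mathcal B$ with $\|T\|\le\frac12$ we define
$$F=K+T,\qquad G=-(1+K^{-1}T)^{-1}K^{-1}A^+,\qquad G^\dagger=-A^-F^{-1}.$$
The adjoint of $G$ is the operator $G^\dagger$ that belongs to $(\bar\chi,T^*)$. For $\tau>0$ we introduce the norm
$$\|\psi\|_\tau^2=\tau^b\|\psi\|^2+\Big\langle\psi,\frac{\tau K}{\tau+K}\psi\Big\rangle .$$

**Lemma 3.2.** *With $\varepsilon=C\lambda^{-\kappa/2}$ we have $\|G\|,\|G^\dagger\|\le\varepsilon$ and, for all $\tau>0$,*
$$\|G\psi\|_\tau\le\varepsilon\|\psi\|_\tau,\qquad\|\Omega_\lambda^\eta G\psi\|\le\varepsilon\|\Omega_\lambda^\eta\psi\| .$$

*Proof.* On $\mathscr H^{(n)}$,
$$(A^+\psi)(P,k_1,\dots,k_{n+1})=\frac1{\sqrt{n+1}}\sum_{j}\chi(k_j)(V_{k_j}\psi)(P,\dots,\widehat{k_j},\dots).$$
As in [LS19, Sch19], we apply the Cauchy–Schwarz inequality to this sum with the weights $\omega(k_j)$. We then use the permutation symmetry and shift $p_i$ by $k_j$. For non-increasing $f\ge0$ this gives
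$$\|f(K)^{1/2}A^+\psi\|^2\le C\langle\psi,\mathcal I(\Omega)\psi\rangle,\qquad\mathcal I(x)=\sup_q\int u^2\langle k\rangle^{2\delta}\Big(1+\frac x\omega\Big)f(K_*+x)\,dk.\tag{3.1}$$
For $f(y)=y^{2s-2}$ with $s\in\{0,\eta\}$ we have
$$f(K_*+x)\le K_*^{-1-b},\qquad xf(K_*+x)\le x^{2s}K_*^{-1}.$$
For $f(y)=\tau/(y(y+\tau))$ we have
$$f(K_*+x)\le\tau^bK_*^{-1-b},\qquad xf(K_*+x)\le\frac{\tau x}{\tau+x}K_*^{-1}.$$
By Lemma 3.1, the claimed bounds thus hold for $K^{-1}A^+$, the last one even with $K^\eta$ on the left.

The factor $(1+K^{-1}T)^{-1}$ has norm at most $2$ on $D(K^s)$. The same is true for $\|\cdot\|_\tau$, because
$$\Big\langle\psi,\frac{\tau K}{\tau+K}\psi\Big\rangle=\min_{\psi_1+\psi_2=\psi}\big(\|K^{1/2}\psi_1\|^2+\tau\|\psi_2\|^2\big).$$
The bound on $G^\dagger$ follows by taking adjoints. ∎

From now on $\lambda_0$ is so large that $M\varepsilon\le\frac12$. In particular, $1-G$ is invertible.

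### 3.2 The extension of the annihilation operator

Given $(\chi,T)$, we define
$$Z(\lambda)=\sum_{m\ge1}G^\dagger(\lambda)^mG(\lambda)^m\Pi_0,\tag{3.2}$$
$$Y(\lambda)\psi=\sum_{m\ge0}G^\dagger(\lambda)^m\int\chi(k)V_k^*\,G(\lambda+\omega(k))^{m+1}a_k\psi\,dk.\tag{3.3}$$
For $\psi\in\mathscr H^{(n)}$ we set
$$W(\lambda)\psi=\sum_{m=1}^n\frac1m\,\mathrm{Sym}\Big[Y\Big(\lambda+\sum_{j>m}\omega(k_j)\Big)\psi(\,\cdot\,,k_{m+1},\dots,k_n)\Big].\tag{3.4}$$
In the $m$-th term, $Y$ acts on the nucleons and the first $m$ bosons. In particular, $W\Pi_0=0$.

**Lemma 3.3.** *We have $\|Z(\lambda)\|\le C\lambda^{-\kappa}$ and $\|W(\lambda)K_\lambda^{-1}\|\le C\lambda^{-\kappa}$.*

*Proof.* The bound on $Z$ follows from Lemma 3.2. Let $\tau_k=|k|^\gamma+\lambda$, and let $\|\cdot\|_{\tau_k}$ be formed with $K'=K_{\lambda+\omega(k)}$. For vectors $\zeta_k$ we have
$$(V_k^{i*}\zeta_k)(P)=\overline{v^i_{p_i-k}(k)}\,\zeta_k(P-e_ik).$$
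At the point $P-e_ik$,
$$\frac{\tau_k+K'}{\tau_kK'}=\frac1{K'}+\frac1{\tau_k}\le\frac1{K_*(p_i,k)}+\frac2{K_*(0,k)}.$$
The Cauchy–Schwarz inequality in $k$ and Lemma 3.1 therefore yield
$$\Big\|\int\chi V_k^*\zeta_k\,dk\Big\|^2\le C\lambda^{-\kappa}\int\omega(k)\|\zeta_k\|^2_{\tau_k}\,dk .$$
We apply this to $\zeta_k=G(\lambda+\omega(k))^{m+1}a_k\psi$. Since $\tau_k^b\le2(\omega(k)+\lambda)$, Lemma 3.2 gives
$$\|\zeta_k\|^2_{\tau_k}\le\varepsilon^{2m+2}\|a_k\psi\|^2_{\tau_k}\le3\varepsilon^{2m+2}\|a_kK_\lambda^{1/2}\psi\|^2 .$$
Summing over $m$, we obtain
$$\|Y(\lambda)\psi\|\le C\lambda^{-\kappa}\|\Omega^{1/2}K_\lambda^{1/2}\psi\|.\tag{3.5}$$
In the $m$-th term of (3.4), the factor $\Omega$ from (3.5) contains only the first $m$ bosons, while $K$ is the full operator $K_\lambda$. By the symmetry of $\psi$, that term has norm at most
$$C\lambda^{-\kappa}\frac1m\sqrt{\frac mn}\,\|\Omega^{1/2}K_\lambda^{1/2}\psi\|.$$
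Since $\sum_{m\le n}(mn)^{-1/2}\le2$, the claim follows. ∎

For a family $S(\mu)$ of operators on $\mathscr H^{(0)}$, we denote by $S(\lambda+\Omega)$ the operator that acts on the nucleon variables of $\psi(P,k_1,\dots,k_n)$ as $S(\lambda+\sum_j\omega(k_j))$.

**Lemma 3.4.** *Let $\chi$ be real and compactly supported, and let $E$ be a bounded real function of $P$. Let $T\in\mathcal B$ be symmetric with $\|T\|\le\frac12$, and suppose that*
$$T(\lambda)=E+A^-G(\lambda)\qquad\text{for all }\lambda\ge\lambda_0.\tag{3.6}$$
*Then, with equal domains,*
$$L+A^++A^-+E+\lambda=(1-G)^*F(1-G).\tag{3.7}$$
*Moreover, $S:=T\Pi_0$ satisfies*
$$\partial_\lambda S=Z,\qquad T(\lambda)=S(\lambda+\Omega)+W(\lambda).\tag{3.8}$$

*Proof.* By Condition 2.1 b), the operators $A^\pm$ are bounded relative to $L^{1/2}$. Hence $T$ is bounded uniformly in $\lambda$, the left side of (3.7) is self-adjoint on $D(L)$, and $G=-F^{-1}A^+$ preserves $D(L)$. On $D(L)$ the right side of (3.7) equals $F+A^++A^--A^-G$, which by (3.6) is the left side. A self-adjoint operator has no proper symmetric extension, so (3.7) holds.

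The resolvent identity gives
$$T(\lambda)-T(\mu)=G(\lambda)^*\big(\lambda-\mu+T(\lambda)-T(\mu)\big)G(\mu).$$
By iteration, the difference quotient of $T$ equals $\sum_{m\ge1}G(\lambda)^{*m}G(\mu)^m$. This proves $\partial_\lambda S=Z$.

Let a prime denote evaluation at $\lambda+\omega(k)$, and set $B_k=a_kT-T'a_k$. We work in a fixed sector and for almost every $k$. We apply $a_k$ to $FG=-A^+$, and use $a_kK=K'a_k$ and $a_kA^+=A^+a_k+\chi V_k$. The result is
$$a_kG=G'a_k-F'^{-1}(\chi V_k+B_kG).$$
Since $a_k$ commutes with $E$ and $A^-$, equation (3.6) now gives
$$B_k=G'^*(\chi V_k+B_kG).$$
For $\phi\in\mathscr H^{(n)}$ we have $\int\|B_k\phi\|^2dk\le4n\sup_\lambda\|T(\lambda)\|^2\|\phi\|^2$. The remainder in the iteration of the last identity therefore tends to zero, and
$$B_k=\sum_{m\ge0}(G'^*)^{m+1}\chi V_kG^m .$$
For $\phi,\psi\in\mathscr H^{(n)}\cap D(L)$ it follows that
$$n\langle\phi,T\psi\rangle=\int\langle a_kT\phi,a_k\psi\rangle\,dk=\int\langle a_k\phi,T'a_k\psi\rangle\,dk+\langle\phi,Y\psi\rangle .$$
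Equivalently,
$$T(\lambda)\psi=\mathrm{Sym}\big[T(\lambda+\omega(k_n))\psi(\,\cdot\,,k_n)\big]+\tfrac1nY(\lambda)\psi .$$
Applying this formula $n$ times gives the second identity in (3.8). ∎

### 3.3 The sector without bosons

By (3.8), it only remains to control $S(\lambda_0)$. This is where the counter term enters. We distinguish three cases.

- **Case I:** $M=1$, and $E=-A^-G(\lambda_0)\Pi_0$. This is a function of $p$, by translation invariance.
- **Case II:** $M=1$, Condition 2.2 holds, and $E$ is the mean of that function over the unit ball.
- **Case III:** $M\ge2$, and $E=\sum_iE^i(p_i)$. Here $E^i$ is the counter term of Case I or II for the $i$-th nucleon alone, with $\lambda_0$ replaced by $\lambda_1=\lambda_0/M$.

Propositions 3.5 and 3.6 below are proved first for $M=1$, and that result is then used in Case III.

Case II needs a stronger norm. Let $X_\xi$ be the conjugate of an operator $X$ under the shift that takes $\Theta(p)$ to $\Theta(p+\xi)$. Set $\Delta_\xi X=X_\xi+X_{-\xi}-2X$ and $r(\xi)=|\xi|^\gamma+\lambda_0$. In Case II we admit to $\mathcal B$ only families that are invariant under the reflection of all momenta, and we add to $\|T\|'$ the seminorm
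$$\sup_\xi\ \sup_{\mu\ge r(\xi)}\frac\mu{r(\xi)}\|\Delta_\xi T\|'_\mu .$$
As before, $\|T\|=\max(\|T\|',\|T^*\|')$. The norms with an index keep their meaning.

**Proposition 3.5.** *In each case there is an operator $S_0(\chi,T)$ on $\mathscr H^{(0)}$ such that the map*
$$\mathcal F(\chi,T)(\lambda):=S(\lambda+\Omega)+W(\lambda),\qquad S(\mu):=S_0+\int_{\lambda_0}^\mu Z(\nu)\,d\nu,\tag{3.9}$$
*has the following properties.*

*a) It is holomorphic from $\{\|\chi\|<4\}\times\{\|T\|<\frac14\}$ to $\mathcal B'$. It satisfies $\mathcal F(0,T)=0$ and $\|\mathcal F\|'\le\varepsilon_0$, where $\varepsilon_0\to0$ as $\lambda_0\to\infty$.*

*b) If $\|T\|<\frac14$ and the hypotheses of Lemma 3.4 hold with the prescribed counter term, then $T=\mathcal F(\chi,T)$.*

*Proof.* All operators below are uniformly convergent sums or integrals of holomorphic expressions, so holomorphy will follow from the bounds. In view of Lemmas 3.3 and 3.4, we have to find a small $S_0$ that equals $T(\lambda_0)\Pi_0$ for solutions of (3.6). In Case II we must also bound the seminorm.

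*Case I.* Here $S_0=0$.

*Case II.* We fix $\xi$, write $r=r(\xi)$, and claim that
$$\|\Delta_\xi W\|'_\mu\le C\mu^{-\kappa}\frac r\mu\quad(\mu\ge r),\qquad\|\Delta_\xi Z(\mu)\|\le C\mu^{-\kappa}\frac r\mu\quad(\mu\ge\lambda_0).\tag{3.10}$$
Since $\Theta+1$ is comparable to $\langle p\rangle^\gamma$, a shift by $\xi'$ with $|\xi'|^\gamma\le\mu$ changes $\|\cdot\|'_\mu$ by a bounded factor only. For $\mu\le C_1r$, with any fixed $C_1$, the claim thus follows from Lemma 3.3.

Now let $\mu>C_1r$ and $n=\lfloor\sqrt{\mu/r}\rfloor$. Then $|n\xi|^\gamma\le\mu$, because $\gamma\le2$. Condition 2.2 and the bound on the seminorm of $T$ give $\|\Delta_\xi F\|_\mu\le Cr/\mu$. The identity
$$n(F_\xi-F)=F_{n\xi}-F-\sum_{m=1}^{n-1}(n-m)(\Delta_\xi F)_{m\xi}$$
then shows that $\|F_{\pm\xi}-F\|_\mu\le C\sqrt{r/\mu}$.

For $C_1$ large, the families $T_\pm:=F_{\pm\xi}-K$ therefore satisfy $\|T_\pm\|_\mu\le\frac38$. The shifts commute with $V_k$, and $G$, $G^\dagger$ depend on $\Theta$ and $T$ only through $F$. Hence $W_{\pm\xi}$ and $Z_{\pm\xi}$ are the operators $W$ and $Z$ formed with $T_\pm$. On $[\mu,\infty)$, both are holomorphic functions on the ball $\|T\|_\mu<\frac12$, bounded by $C\mu^{-\kappa}$. By Taylor's formula and Cauchy's inequalities, the left sides in (3.10) are at most
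$$C\mu^{-\kappa}\big(\|T_++T_--2T\|_\mu+\|T_+-T\|_\mu^2+\|T_--T\|_\mu^2\big).$$
This proves (3.10).

The operator $Z(\nu)$ is multiplication by an even function $z(p,\nu)$. Let $\bar z(\nu)$ be its mean over the unit ball. Evenness implies
$$2(z(p)-z(q))=(\Delta_pz)(q)-(\Delta_qz)(p).$$
Averaging over $|q|\le1$ and using (3.10), we find $|z(p,\nu)-\bar z(\nu)|\le C\nu^{-1-\kappa}r(p)$ almost everywhere. We set
$$S_0(p)=-\int_{\lambda_0}^\infty\big(z(p,\nu)-\bar z(\nu)\big)\,d\nu .$$
Then $|S_0|\le C\lambda_0^{-\kappa}(\Theta+\lambda_0)$. Moreover, $\Delta_\xi S(\mu)=-\int_\mu^\infty\Delta_\xi z\,d\nu$ is bounded by $C\mu^{-\kappa}r$. This proves a).

For a solution of (3.6), the function $T(\lambda)\Pi_0$ tends to the constant $E$ as $\lambda\to\infty$, and it has mean zero at $\lambda_0$. Integrating the first identity in (3.8) gives $T(\lambda_0)\Pi_0=S_0$, which is b).

*Case III.* We give each nucleon its own copy of the field, with annihilation operators $a_{i,k}$. Let $T^i$ be the one-nucleon solution from Proposition 3.6, and $G^i$ the corresponding operator $G$. They exist for $\|\chi\|<4$, as one sees by applying that proposition to $2v^i$. We set
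$$\Phi^i=(1-G^i(\lambda_1))^{-1}\Pi_0,\qquad F^i=\Theta(p_i)+\lambda_1+T^i(\lambda_1)\Pi_0,\qquad\Xi=\bigotimes_i\Phi^i .$$
Let $\Xi_i$ be the same product with $\Phi^i$ replaced by $\Pi_0$.

Let $I$ be the identification map from the $M$ Fock spaces to one (see [DG99]), that is, the second quantisation of $(f_1,\dots,f_M)\mapsto\sum f_i$. It has norm $M^{n/2}$ on $n$ bosons and satisfies $a_k^*I=Ia^*_{i,k}$ and $a_kI=I\sum_la_{l,k}$. We define
$$J=I\sum_i\Xi_iF^i+I\sum_{i\ne l}\int\chi V_k^{i*}a_{l,k}\,dk\ \Xi,\qquad S_0=\Pi_0\big(1-G^\dagger(\lambda_0)\big)^{-1}J-K_{\lambda_0}.$$

Let $\varepsilon$ be the bound of Lemma 3.2 at $\lambda_1$, with $M\varepsilon\le\frac12$. The $n$-boson parts of $\Xi$ and $\Xi_i$ have norm at most $(\sqrt M\varepsilon)^n$. The first sum in $J$ thus differs from $K_{\lambda_0}$ by an operator whose relative norm tends to zero as $\lambda_0\to\infty$.

For the second sum, let $P_i$ be the total momentum of the $i$-th nucleon and its own bosons. The operator $V_k^{i*}a_{l,k}$ raises $P_i$ by $k$. By the Cauchy–Schwarz inequality and the second bound of Lemma 3.1,
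$$\Big\|\int\chi V_k^{i*}a_{l,k}\Psi\,dk\Big\|^2\le C\lambda_0^{\mathcal D/\gamma-1}\big\|\mathrm d\Gamma_l(\langle k\rangle^{2\delta})^{1/2}(|P_i|^\gamma+\lambda_0)\Psi\big\|^2 .$$
We have $P_i\Xi=\Xi p_i$, and $\mathrm d\Gamma(\langle k\rangle^{2\delta})\le Cn\,\Omega_{\lambda_1}^{2\eta}$ on $n$ bosons. We use the last bound of Lemma 3.2 and $\mathcal D/\gamma-1+2\eta<0$. The $n$-boson part of $\Xi\psi$ then contributes at most $C\sqrt n(M\varepsilon)^n\|K_{\lambda_0}\psi\|$ to the second sum, and nothing if $n=0$. Hence $\|(J-K_{\lambda_0})K_{\lambda_0}^{-1}\|\to0$. Together with $\|G^\dagger\|\le\varepsilon$, this proves a).

Now let $\chi$ be real with compact support, and let $\psi\in D(L)\cap\mathscr H^{(0)}$. The relation $(K+T^i)(G^i)^n=-A^+(G^i)^{n-1}$ shows that $I\Xi\psi\in D(L)$. By (3.7), the $i$-th one-nucleon Hamiltonian, with $E^i+\lambda_1$ added, maps $\Phi^i$ to $F^i$. The relations for $I$ then give
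$$(L+A^++A^-+E+\lambda_0)I\Xi\psi=J\psi .$$
We apply $\Pi_0(1-G^*)^{-1}$ to this and use (3.7) for $M$ nucleons. Since $\Pi_0(1-G)I\Xi=1$, we get $F(\lambda_0)\psi=(S_0+K_{\lambda_0})\psi$, which is b). ∎

### 3.4 Proof of Theorem 2.3

We fix $\lambda_0$ so large that $\varepsilon_0\le1/50$.

**Proposition 3.6.** *The recursion*
$$T_j(\chi)=\frac1{j!}\,\partial_g^j\Big|_{g=0}\mathcal F\Big(g\chi,\sum_{1\le i<j}g^iT_i(\chi)\Big),\qquad j\ge1,\tag{3.11}$$
*defines homogeneous polynomials $T_j:\mathcal C\to\mathcal B$ with $T_j(\chi)^*=T_j(\bar\chi)$ and*
$$\sum_j\sup_{\|\chi\|\le2}\|T_j(\chi)\|\le2\varepsilon_0 .$$
*For compactly supported $\chi$ with $\|\chi\|<2$, the sum $T[\chi]=\sum_jT_j(\chi)$ solves (3.6) with the prescribed counter term.*

*Proof.* We first take $\chi$ supported in a fixed ball and small, depending on that ball. Then $T\mapsto E+A^-G$ is a contraction, in the norm $\sup_\lambda\|T(\lambda)\|$, on a small ball of bounded norm-continuous families with the symmetries required in $\mathcal B$. Its fixed point is holomorphic in $\chi$ and vanishes at $\chi=0$. By uniqueness, it is mapped to its adjoint when $\chi$ is replaced by $\bar\chi$.

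The fixed point satisfies $T=\mathcal F(\chi,T)$ for real $\chi$ by Proposition 3.5, and hence for complex $\chi$ as well. As $\mathcal F(0,\cdot)=0$, its Taylor terms obey (3.11). So the recursion is well defined for all compactly supported $\chi$, and $T_j(\chi)^*=T_j(\bar\chi)$. In particular,
$$t_j:=\sup_{\|\chi\|\le2}\|T_j(\chi)\|=\sup_{\|\chi\|\le2}\|T_j(\chi)\|',$$
where the suprema are taken over compactly supported $\chi$.

We expand $\mathcal F=\sum_{l\ge1,\,m\ge0}\mathcal F_{lm}(\chi;T,\dots,T)$, where $\mathcal F_{lm}$ is homogeneous of degree $l$ in $\chi$ and $m$-linear in $T$. By Cauchy's inequalities and the polarisation formula [Muj86], the $m$-linear map has norm at most $\varepsilon_0(\|\chi\|/4)^l(4e)^m$. The recursion reads
$$T_j=\sum_{l+j_1+\dots+j_m=j}\mathcal F_{lm}(\chi;T_{j_1},\dots,T_{j_m}).$$
The partial sums $s_n=\sum_{j\le n}t_j$ therefore satisfy
$$s_{n+1}\le\varepsilon_0\sum_{l\ge1}2^{-l}\sum_{m\ge0}(4es_n)^m .$$
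By induction, $s_n\le2\varepsilon_0$ for all $n$. The bounded polynomials $T_j$ extend to $\mathcal C$ by continuity, and the extensions still satisfy (3.11).

Finally, for compactly supported $\chi$, both sides of (3.6) are holomorphic along $g\mapsto(g\chi,T[g\chi])$ for $\|g\chi\|<2$. They agree near $g=0$, and hence at $g=1$. ∎

*Proof of Theorem 2.3.* We take $\lambda=\lambda_0$ and $T=T[1](\lambda_0)$. For $\|\chi\|<2$, let
$$R[\chi]=(1-G)^{-1}F^{-1}(1-G^\dagger)^{-1},$$
formed with $(\chi,T[\chi])$ at $\lambda_0$. The operator $R[1]$ is bounded, positive and injective, and its inverse is $H+\lambda_0$. This proves a).

The map $R$ is bounded and holomorphic, so it is Lipschitz continuous on $\{\|\chi\|\le1\}$. By (3.7), $R[\chi_\Lambda]=(H_\Lambda+E_\Lambda+\lambda_0)^{-1}$, and this operator is positive. Since $\|1-\chi_\Lambda\|\le\Lambda^{-\delta}$, the estimate in b) follows. For one nucleon, $0\le F^{-1}\le2K^{-1}$ and (A.1) give
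$$0\le E^i_\Lambda\le2\sup_q\int_{|k|\le\Lambda}\frac{c^2|k|^{-2\alpha}\,dk}{|q-k|^\gamma+1}\le C\Lambda^{\mathcal D}\log\Lambda .$$
Part c) is obtained by using Case II for every nucleon. ∎

**Remark 3.7.** For $M=1$ and $\beta=\gamma$, the theorem also holds for $\alpha<0$, which is allowed in [La23]. In this case we keep $b=1$. The first bound of Lemma 3.1 and the bound on $E_\Lambda$ then follow directly from $K_*\ge C^{-1}\langle k\rangle^\gamma$. The second bound of Lemma 3.1 and the last bound of Lemma 3.2 are used only in Case III.

## 4 Proof of Theorem 2.4

Now $M=1$, $b=\beta/\gamma<1$ and $d=2\alpha+\beta+\gamma$. We take $u=c|k|^{-\alpha}$, $\delta=0$ and $\lambda_0=1$, and constants do not depend on $c$. The first integral of Lemma 3.1 diverges logarithmically, so we need a finer norm.

We write $T=S(\lambda+\Omega)+T_{\rm od}$, where $S=T\Pi_0$ is a multiplication operator, and redefine
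$$\|T\|'_\mu=\sup_{\lambda\ge\mu}\|S(\lambda)K_\lambda^{-1}\|+2\sup_{\lambda\ge\mu}\|T_{\rm od}(\lambda)\Omega_\lambda^{-1}\| .$$
This dominates the previous norm, and the spaces of Section 3 are redefined accordingly.

**Lemma 4.1.** *For $c$ small, $\|\chi\|<4$ and $\|T\|\le\frac12$, we have*
$$\|G\|,\|G^\dagger\|\le Cc,\qquad\|Z(\lambda)\|\le Cc^2\lambda^{b-1},\qquad\|W(\lambda)\Omega_\lambda^{-1}\|\le Cc^2 .$$

*Proof.* We have $u^2/\omega\le c^2|k|^{\gamma-d}$. By (A.1) and scaling, for $x\ge1$ and all $q$,
$$\int\frac{u^2\,dk}{(|q-k|^\gamma+x)^2}\le Cc^2x^{b-1},\qquad\int\frac{u^2(1+x/\omega)}{(|q-k|^\gamma+x)^2}\,dk\le Cc^2.\tag{4.1}$$
Together with (3.1), this gives $\|G\|,\|G^\dagger\|\le Cc$ and $\|G\Pi_0\|,\|\Pi_0G^\dagger\|\le Cc\lambda^{(b-1)/2}$. The bound on $Z$ follows. The bound on $W$ takes three steps.

*Step 1: weighted bounds on $G$.* Let $\sigma=(1-b)/2$. We replace the norm $\|\cdot\|_\tau$ by
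$$\|\psi\|_\tau^2=\tau^b\|\psi\|^2+\langle\psi,w_\tau(\Omega_\lambda)\psi\rangle,\qquad w_\tau(x)=\big(x^{-1}+\tau^{\sigma-1}x^{-\sigma}\big)^{-1}.$$
The second term is the minimum of $\|\Omega_\lambda^{1/2}\psi_1\|^2+\tau^{1-\sigma}\|\Omega_\lambda^{\sigma/2}\psi_2\|^2$ over $\psi_1+\psi_2=\psi$. By interpolation, $\Omega_\lambda^{-1}T_{\rm od}$ thus has norm at most $\frac14$ for $\|\cdot\|_\tau$. The multiplication operator $F_0=K+S(\lambda+\Omega)$ satisfies $|F_0|\ge K/2$, and
$$G=-F_0^{-1}A^+-F_0^{-1}T_{\rm od}G.\tag{4.2}$$
Hence $\|G\psi\|_\tau\le4\|K^{-1}A^+\psi\|_\tau$. By the argument for (3.1), we have to bound
$$\int u^2\Big(1+\frac x\omega\Big)\frac{\tau^b+w_\tau(x+\omega)}{(|q-k|^\gamma+x+\omega)^2}\,dk,$$
where $x$ is the value of $\Omega_\lambda$. Distinguishing $\omega\le x$ from $\omega>x$, we see that
$$(1+x/\omega)\,w_\tau(x+\omega)\le2(1+x/\omega)\,w_\tau(x)+2w_\tau(x+\omega).$$
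The terms with $\tau^b$ and $w_\tau(x)$ are covered by (4.1). Since $w_\tau(y)$ increases and $w_\tau(y)/y^2$ decreases, the remaining term is at most
$$2c^2\int|k|^{-2\alpha-2\gamma}w_\tau(|k|^\gamma)\,dk=Cc^2\tau^b .$$
This integral converges because $0<b<1-\sigma$. We conclude that $\|G\psi\|_\tau\le Cc\|\psi\|_\tau$.

Let $\tau_k=\langle k\rangle^\gamma$. Primes, and the norm $\|\cdot\|_{\tau_k}$, will refer to the parameter $\lambda+\omega(k)$. We claim that
$$\Big\|\int\chi V_k^*G'\zeta_k\,dk\Big\|^2\le Cc^4\int\omega(k)\|\zeta_k\|_{\tau_k}^2\,dk.\tag{4.3}$$
As $\|a_k\psi\|^2_{\tau_k}\le2\|a_k\Omega_\lambda^{1/2}\psi\|^2$, this implies $\|Y\psi\|\le Cc^2\|\Omega^{1/2}\Omega_\lambda^{1/2}\psi\|$. The bound on $W$ then follows as in Lemma 3.3. We prove (4.3) separately for the two terms of (4.2).

*Step 2: the term with $T_{\rm od}$.* Up to a sign, it equals $F_0'^{-1}\Omega_{\lambda+\omega(k)}\tilde\zeta_k$, where $\|\tilde\zeta_k\|_{\tau_k}\le Cc\|\zeta_k\|_{\tau_k}$ by Step 1. Let $x'=x+\omega(k)$. By the Cauchy–Schwarz inequality, it suffices to show that
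$$\int\frac{u^2}{\omega}\,\frac{x'+\tau_k^{\sigma-1}x'^{\,2-\sigma}}{(|q-k|^\gamma+x')^2}\,dk\le Cc^2\qquad\text{for all }q\text{ and }x\ge1 .$$
For the first summand this follows from (4.1). In the second summand, the regions $\omega\le x$ and $\omega>x$ contribute at most $Cc^2$ times
$$\int\frac{|k|^{\gamma\sigma-d}x^{2-\sigma}}{(|q-k|^\gamma+x)^2}\,dk\qquad\text{and}\qquad\int\frac{|k|^{-2\alpha}\langle k\rangle^{\gamma(\sigma-1)}}{(|q-k|^\gamma+1)^{1+\sigma}}\,dk,$$
respectively. Both are bounded by (A.1), the second because $2\alpha+2\gamma>d$.

*Step 3: the term with $A^+$.* We pair this term with a unit vector $\phi$ and move $A^+$ to the other side. We fix the momenta $Q$ of the bosons that are neither emitted nor absorbed, and set $x=\Omega(Q)+\lambda$. Let
$$f(p,k')=\Big(\frac{\omega(k')}{\omega(k')+x}\Big)^{1/2}|(a_{k'}\phi)(p,Q)|,\qquad\tilde u(k')^2=c^2\big(|k'|^{-2\alpha}+x|k'|^{\gamma-d}\big).$$
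Then $\int\|f\|^2dQ\le1$, and the pairing is bounded by a constant times the $Q$-integral of
$$\int\frac{u(k)\tilde u(k')}{|p-k|^\gamma+x}\,f(p,k')\,|\zeta_k(p-k+k',Q)|\,dp\,dk\,dk'.$$
We split this form into blocks $s\le\langle k\rangle^\gamma<2s$, $t\le\langle p\rangle^\gamma<2t$, with $s,t\in\{1,2,4,\dots\}$. For fixed $k$ and $p''=p-k+k'$, the variable $k'$ then lies in a ball of radius $Ct^{1/\gamma}$. We claim that the squared norm of a block is at most
$$Cc^4\,\frac{s^{1+b}(t^{1+b}+xt)}{(s+t+x)^2}.\tag{4.4}$$
To see this, we use the Cauchy–Schwarz inequality. We integrate $u(k)^2$ over $k$ at fixed $(p,k')$, and $\tilde u(k')^2$ over $k'$ at fixed $(p'',k)$.

If $s/t$ is very large or very small, or if $x\ge s$, the denominator is at least $C^{-1}(s+t+x)$, and (4.4) follows. In the remaining blocks, $s$ and $t$ are comparable and $x<s$. There we assign $|p-k|^{-\gamma(1+b/2)}$ to the first integral and $|p''-k'|^{-\gamma(1-b/2)}$ to the second. By Hölder's inequality, on any ball of radius $\rho$,
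$$\int|k|^{-a}|q-k|^{-a'}dk\le C\rho^{d-a-a'}\qquad(a,a'\ge0,\ a+a'<d).$$
The two integrals are thus at most $Cc^2s^{b/2}$ and $Cc^2t^{b/2-1}(t^{1+b}+xt)$, which again gives (4.4).

On the block, the weight on the right of (4.3) is at least $s^b(s^b+w_s(x))$, and $x/w_s(x)=1+(x/s)^{1-\sigma}$. Write $[y]=\min(y,1/y)$. The quotient of (4.4) by this weight is at most $Cc^4$ times
$$[s/t]^{1-b}+\frac{s^\sigma x^{1-\sigma}t}{(s+t+x)^2}\le[s/t]^{1-b}+\big([s/x]\,[t/x]\big)^{\sigma/2}.$$
The square root of this matrix has row and column sums that are bounded uniformly in $x$. The Schur test and the Cauchy–Schwarz inequality in $Q$ complete the proof of (4.3). ∎

*Proof of Theorem 2.4.* Lemma 3.4, Cases I and II of Proposition 3.5, and Proposition 3.6 carry over with Lemma 4.1 in place of Lemmas 3.2 and 3.3. In these proofs the bound $C\mu^{-\kappa}$ is replaced by $Cc^2\mu^{b-1}$ for $Z$ and by $Cc^2$ for $W$. No decay of the bound on $W$ was used. We obtain $\varepsilon_0=Cc^2$, so for small $c$ the series $T[\chi_\Lambda]=\sum_jT_j(\chi_\Lambda)$ converges uniformly in $\Lambda$.

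Let us say that a bounded sequence $T^\Lambda$ in $\mathcal B'$ converges strongly if $S^\Lambda K^{-1}$ and $T^\Lambda_{\rm od}\Omega_\lambda^{-1}$ converge strongly for every $\lambda$. We show that $\mathcal F(g\chi_\Lambda,T^\Lambda)$ converges strongly if $|g|=1$ and $T^\Lambda\in\mathcal B$ converges strongly with $\|T^\Lambda\|<\frac14$.

The multiplication operators $KF_0^{-1}$ are bounded and converge locally in measure. The operators $\Omega_\lambda^{-1}T^\Lambda_{\rm od}$ converge strongly in each norm $\|\cdot\|_\tau$, since they do so on the dense set $D(\Omega)$ and are uniformly bounded. The estimates on $K^{-1}A^+$ and $A^-K^{-1}$, and those in Steps 2 and 3, were proved for the absolute values of the kernels, so dominated convergence applies to them. It follows that $G$ and $G^\dagger$ converge strongly, $G$ also in the norms $\|\cdot\|_\tau$. Dominated convergence in $k$, in the boson momenta in (3.4) and in $\nu$ then gives the strong convergence of $Y$, $W$, $Z$ and $S$.

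We now write (3.11) as a Cauchy integral over $|g|=1$. By induction, every $T_j(\chi_\Lambda)$ converges strongly, and hence so does $T[\chi_\Lambda]$. Let $T$ be the limit at $\lambda=1$. It is symmetric and satisfies $\|TK^{-1}\|\le2\varepsilon_0$. The three factors of $R[\chi_\Lambda]$ are uniformly bounded and converge strongly to those formed with $(1,T)$. The rest of the proof is as for Theorem 2.3. ∎

## 5 Proof of Theorem 2.5 and Corollary 2.6

We first check Condition 2.2 for (2.1) with $\gamma\le2$. If $|p|\le2|\xi|$, each of the three terms is at most $C(1+|\xi|^\gamma)$. Otherwise the Hessian of $\Theta$ is bounded by $C|\xi|^{\gamma-2}$ on the segment from $p-\xi$ to $p+\xi$. Corollary 2.6 is therefore a consequence of the three theorems.

*Proof of Theorem 2.5.* We have $V_k=v(k)U_k$, with $(U_k\psi)(p)=\psi(p+k)$. After adding a fixed constant to $E_n$, we may assume that $B_n:=H_{\Lambda_n}+E_n\ge1$. A strong resolvent limit $B$ would satisfy $B_n^{-1}\psi\to B^{-1}\psi\ne0$ for every $\psi\ne0$. We fix a unit vector $\psi\in\mathscr H^{(0)}$ and set $\psi_n=B_n^{-1}\psi$. Then $\|\psi_n\|\le1$ and $\langle\psi_n,B_n\psi_n\rangle\le1$. Let $\Pi_{\le m}$ be the projection onto at most $m$ bosons.

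a) We use a trial state of Pekar type. The nucleon is in a Gaussian state $\phi$ with $\langle\phi,U_k\phi\rangle=e^{-k^2/\Lambda^2}$, and the field is in the coherent state with amplitude $-\chi_\Lambda ve^{-k^2/\Lambda^2}/\omega$. For $\Lambda\ge1$ this gives
$$\inf\sigma(H_\Lambda)\le C\Lambda^\gamma-\int_{|k|\le\Lambda}\frac{v^2}{\omega}e^{-2k^2/\Lambda^2}dk\le C\Lambda^\gamma-C^{-1}g^2\Lambda^{\mathcal D+\gamma-\beta},$$
with $C$ independent of $g$. Under the hypotheses of a), the second term dominates. Hence $\sup E_n$, and with it $\inf E_n$, is at least $c_1\Lambda_n^{\mathcal D+\gamma-\beta}$ for some $c_1>0$ and large $n$.

The compression of $B_n$ to more than $m$ bosons is non-negative. The remaining blocks of the interaction have norm at most $C_m\|\chi_{\Lambda_n}v\|\le C_m'\Lambda_n^{(\mathcal D+\gamma)/2}$. Therefore
$$1\ge\langle\psi_n,B_n\psi_n\rangle\ge c_1\Lambda_n^{\mathcal D+\gamma-\beta}\|\Pi_{\le m}\psi_n\|^2-C_m''\Lambda_n^{(\mathcal D+\gamma)/2}.$$
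Since $\mathcal D+\gamma>2\beta$, we get $\Pi_{\le m}\psi_n\to0$ for every $m$. So $\psi_n$ has no non-zero limit.

b) The argument is modelled on proofs of the absence of ground states in infrared problems, see [DG04]. Suppose that $\psi_n$ has a non-zero limit. Since $a_k\psi=0$, the pull-through formula gives
$$a_k\psi_n=-v(k)(B_n+\omega(k))^{-1}U_k\psi_n\qquad\text{for almost all }|k|\le\Lambda_n .$$
Condition 2.2 implies $U_k^*B_nU_k+U_{-k}^*B_nU_{-k}\le2B_n+C\langle k\rangle^\gamma$. Both terms on the left are positive, so
$$\langle U_k\psi_n,(B_n+\omega(k))U_k\psi_n\rangle\le C\langle k\rangle^\gamma .$$
By Jensen's inequality there is $c_2>0$ such that, for large $n$,
$$\langle U_k\psi_n,(B_n+\omega(k))^{-1}U_k\psi_n\rangle\ge2c_2\langle k\rangle^{-\gamma}.$$
As $\psi_n$ converges, we can choose $m$ with $\|(1-\Pi_{\le m})\psi_n\|\le c_2$ for all $n$. Because $\omega=\langle k\rangle^\gamma$, inserting $\Pi_{\le m}$ in the left argument changes the scalar product by at most $c_2\langle k\rangle^{-\gamma}$. Hence $\|\Pi_{\le m}a_k\psi_n\|\ge c_2v(k)\langle k\rangle^{-\gamma}$, and
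$$m+1\ge\int\|\Pi_{\le m}a_k\psi_n\|^2dk\ge c_2^2g^2\int_{|k|\le\Lambda_n}\langle k\rangle^{-2\alpha-2\gamma}dk .$$
The right side diverges because $2\alpha+2\gamma=d$. This is a contradiction. ∎

## A Appendix

For non-negative, radially non-increasing functions $f$ and $h$, the layer cake representation gives the Hardy–Littlewood inequality
$$\int f(k)h(q-k)\,dk\le\int f(k)h(k)\,dk.\tag{A.1}$$
It is used for the same purpose in [Sch19].

*Proof of Lemma 3.1.* The second bound follows from (A.1) and scaling, since $\mathcal D<\gamma$.

In the first integral, the region $|k|\le1$ contributes at most $C/\lambda$. For $|k|\ge1$ we use $\omega^{-1}\le C\langle k\rangle^{-\beta}$ and $\lambda^\kappa\langle k\rangle^{2\delta}\le CK_*^\theta$, where $\theta=\kappa+2\eta<1$. By (A.1), this region contributes at most
$$C\lambda^{-\kappa}\int|k|^{-2\alpha}\Big(\frac{\langle k\rangle^{-\beta}}{(|k|^\gamma+1)^{1-\theta}}+\frac1{(|k|^\gamma+1)^{1+b-\theta}}\Big)dk .$$
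At infinity the integrand is of order $|k|^{-d-(\beta-\mathcal D)+\gamma\theta}$. This is integrable because $\gamma\theta<\beta-\mathcal D$. ∎
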